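\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tc}{\mathsf{TC}}

\begin{document}

\title[Almost-direct products and the Wang sequence]
{Cohomology of almost-direct products of free groups via the Wang sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J06, 20F36, 16S37, 55M30}
\keywords{almost-direct product, cup product, Wang sequence, Koszul algebra}

\begin{abstract}
D.~C.~Cohen presented the cohomology ring of an almost-direct product of free groups as an exterior algebra modulo explicit quadratic relations. We give a short proof of this theorem, valid over any commutative ring, from Shapiro's lemma and the cup product on a closed surface. The same exact sequence that drives the proof also yields Cohen's results on Koszulity and topological complexity.
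\end{abstract}

\maketitle

\section{Almost-direct products of free groups}\label{sec:intro}

For $1\le j\le \ell$, let $F_{n_j}$ be a free group with basis $x_{j,1},\dots,x_{j,n_j}$, where $n_j\ge 1$. In an iterated semidirect product
\[
G=F_{n_\ell}\rtimes\bigl(\cdots\rtimes(F_{n_2}\rtimes F_{n_1})\bigr),
\]
the factor $F_{n_i}$ acts on $F_{n_j}$ by conjugation whenever $i<j$. One calls $G$ an \emph{almost-direct product} if all these actions become trivial on abelianizing $F_{n_j}$. Equivalently, the defining relations of $G$ read
\begin{equation}\label{eq:rels}
x_{j,s}\,x_{i,r}=x_{i,r}\,x_{j,s}\,w_{i,j}^{r,s},
\qquad w_{i,j}^{r,s}\in[F_{n_j},F_{n_j}],
\end{equation}
for $i<j$, $1\le r\le n_i$ and $1\le s\le n_j$. These relations preserve exponent sums, so the exponent sum of $x_{i,p}$ is a well-defined homomorphism $e_{i,p}\colon G\to\Z$. We write $[u,v]=uvu^{-1}v^{-1}$.

\begin{example}\label{ex:braid1}
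The pure braid group on $\ell+1$ strands, with its usual generators $A_{r,j}$, $r<j$, is an almost-direct product with $n_j=j$ and $x_{j,p}=A_{p,j+1}$. For $r<s<j$, one has
\[
A_{s,j}A_{r,s}=A_{r,s}A_{s,j}[A_{s,j}^{-1},A_{r,j}],\qquad
A_{r,j}A_{r,s}=A_{r,s}A_{r,j}[A_{s,j},A_{r,j}].
\]
In the other relations \eqref{eq:rels}, the word $w$ is trivial or has the form $[a,[b,c]]$; see \cite[Ex.~2.3]{Co}.
\end{example}

The cohomology ring of the pure braid group was found by Arnold \cite{Ar}. Falk and Randell \cite{FR} extended the calculation of Betti numbers to almost-direct products, Cohen and Suciu \cite{CS} built minimal free resolutions for these groups, and Shelton and Yuzvinsky \cite{SY} proved Koszulity for those which come from fiber-type arrangements. Cohen \cite{Co} then obtained a presentation of $H^*(G;\Q)$ in general. His proof starts from generators of the group of IA-automorphisms, and applies Fox calculus to the resolution of \cite{CS} to find the relations in degree two. It continues with a Gr\"obner basis for the ideal which they generate, the Leray--Hirsch theorem, and a comparison of Hilbert series. Delucchi and Marmo \cite{DM} adapt the Leray--Hirsch step to integer coefficients, and the theorem has recently been applied in \cite{BCD,OP}. We know of no other proof of the presentation.

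In this note we reprove Cohen's theorem, with the same relations, as Theorem~\ref{thm:cohomology}. We split off the first factor $F_{n_1}$ instead of the last. The quotient is then free, and its Cayley tree gives a monomial basis of $H^*(G)$ directly (Theorem~\ref{thm:basis}). Each relation \eqref{eq:rels} is a product of commutators, so it defines a closed surface, and these surfaces are dual to the basis in degree two. The relations in cohomology can therefore be read off as coordinates. No free resolution, Fox calculus, spectral sequence, Gr\"obner basis or Hilbert series is needed. Koszulity (Theorem~\ref{thm:koszul}) and the value of the topological complexity (Theorem~\ref{thm:tc}) follow from the exact sequence that gives the basis.

Apart from the choice of coefficients, all four theorems are in \cite{Co}; the contribution here is the proof. Its ingredients are classical. Lemma~\ref{lem:wang} is a form of the Wang sequence. Computing cup products from relators is a standard method, see \cite{FS,SW}, and the coefficients that occur are values of the first Johnson homomorphism, compare \cite{Ka}. The rewriting step in the proof of Theorem~\ref{thm:cohomology} is the elementary half of the Gr\"obner basis argument of \cite{Co}. The induction which proves Koszulity is modeled on Koszul filtrations \cite{CTV,Pi}.

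\section{The Wang sequence}\label{sec:wang}

Fix a commutative ring $R$, and write $H^*(-)=H^*(-;R)$. We regard each $e_{i,p}$ as a class in $H^1(G)$. Call a monomial \emph{admissible} if it has the form
\[
e_{i_1,p_1}e_{i_2,p_2}\cdots e_{i_k,p_k},\qquad i_1<i_2<\dots<i_k,\quad k\ge 0.
\]

\begin{theorem}\label{thm:basis}
If $G$ is an almost-direct product of free groups, then $H^*(G)$ is a free $R$-module with the admissible monomials as a basis.
\end{theorem}

We deduce this from a general fact about groups with a free quotient.

\begin{lemma}\label{lem:wang}
Let $1\to K\to\Gamma\xrightarrow{\pi}F\to1$ be an exact sequence of groups, with $F$ free on $x_1,\dots,x_n$. Let $e_p\in H^1(\Gamma)$ send $g$ to the exponent sum of $x_p$ in $\pi(g)$. If the restriction $\rho\colon H^*(\Gamma)\to H^*(K)$ is surjective, then there is an exact sequence
\begin{equation}\label{eq:wang}
0\longrightarrow H^{*-1}(K)^n\xrightarrow{\ \delta\ }H^*(\Gamma)\xrightarrow{\ \rho\ }H^*(K)\longrightarrow0
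\end{equation}
in which $\delta(\rho a_1,\dots,\rho a_n)=e_1a_1+\dots+e_na_n$.
\end{lemma}

\begin{proof}
Let $M$ be the $\Gamma$-module of all functions $f\colon F\to R$, with action $(gf)(y)=f(y\pi(g))$. Identify $R$ with the constant functions, and consider the sequence of $\Gamma$-modules
\[
0\longrightarrow R\longrightarrow M\xrightarrow{\ d\ }M^n\longrightarrow0,
\qquad (df)_p(y)=f(x_py)-f(y).
\]
It is exact because the Cayley graph of $F$ is a tree: the differences of $f$ along the edges can be prescribed freely, and they determine $f$ up to a constant. The module $M$ is coinduced from the trivial $K$-module $R$. So Shapiro's lemma \cite[III.6]{Br} identifies $H^*(\Gamma;M)$ with $H^*(K)$, and the map induced by $R\to M$ with $\rho$. As $\rho$ is onto, the long exact cohomology sequence breaks up into \eqref{eq:wang}, with $\delta$ the connecting map.

To compute $\delta$, let $f_p\in M$ be the exponent sum of $x_p$. Then $df_p=(0,\dots,1,\dots,0)$, with $1$ in position $p$, and $gf_p-f_p$ is the constant $e_p(g)$. If $a\colon\Gamma^k\to R$ is a cocycle, the $M$-valued cochain $a\cdot f_p$ therefore lifts the cocycle $(0,\dots,a,\dots,0)$, which represents $(0,\dots,\rho a,\dots,0)$. The coboundary of this lift is
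\[
(g_0,\dots,g_k)\longmapsto a(g_1,\dots,g_k)\,(g_0f_p-f_p)=e_p(g_0)\,a(g_1,\dots,g_k),
\]
which is the cup product $e_pa$.
\end{proof}

Put $K_j=F_{n_\ell}\cdots F_{n_j}\subset G$, so that $K_1=G$ and $K_{\ell+1}=1$. Since each factor normalizes the later ones, $K_j$ is a subgroup, $K_j=K_{j+1}\rtimes F_{n_j}$, and $K_j$ is an almost-direct product of $F_{n_j},\dots,F_{n_\ell}$.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
We induct on $\ell$, starting from the trivial group. By induction, the admissible monomials $\mu$ in the classes $e_{i,p}$ with $i\ge2$ restrict to a basis of $H^*(K_2)$. In particular, $H^*(G)\to H^*(K_2)$ is onto, and Lemma~\ref{lem:wang} applies to $G=K_2\rtimes F_{n_1}$. By \eqref{eq:wang}, the monomials $\mu$ and $e_{1,p}\mu$ together form a basis of $H^*(G)$. These are all the admissible monomials.
\end{proof}

\section{The cohomology ring}\label{sec:cohomology}

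For homomorphisms $a,b$ from $G$ to $\Z$ or to $R$, put
\[
(a\wedge b)(u,v)=a(u)b(v)-a(v)b(u).
\]
Write each word in \eqref{eq:rels} as $w_{i,j}^{r,s}=\prod_{k=1}^m[u_k,v_k]$ with $u_k,v_k\in F_{n_j}$, and define integers
\[
c_{i,j}^{r,s,p,q}=\sum_{k=1}^m(e_{j,p}\wedge e_{j,q})(u_k,v_k),\qquad 1\le p<q\le n_j.
\]
Let $\sE$ be the exterior algebra over $R$ on the symbols $e_{i,p}$. It is the cohomology ring of the abelianization of $G$, so there is a ring homomorphism $\sE\to H^*(G)$ taking each symbol to the class of the same name. Let $\sJ\subset\sE$ be the ideal generated by
\begin{equation}\label{eq:eta}
\eta_j^{p,q}=e_{j,p}e_{j,q}-\sum_{i=1}^{j-1}\sum_{r=1}^{n_i}\sum_{s=1}^{n_j}c_{i,j}^{r,s,p,q}\,e_{i,r}e_{j,s},
\qquad 1\le j\le\ell,\quad 1\le p<q\le n_j.
\end{equation}
These are the elements of \cite[Cor.~2.5]{Co}, since the augmented Fox derivatives used there are exponent sums. For $R=\Q$, the next two statements are Theorems 3.1 and 3.2 of \cite{Co}.

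\begin{theorem}\label{thm:cohomology}
For every almost-direct product of free groups $G$ and every commutative ring $R$, the map $\sE\to H^*(G;R)$ induces an isomorphism $\sE/\sJ\cong H^*(G;R)$.
\end{theorem}

\begin{theorem}\label{thm:koszul}
If $R$ is a field, then $\sA=H^*(G;R)$ is a Koszul algebra. That is, $\Tor^{\sA}_{h,t}(R,R)=0$ whenever the homological degree $h$ differs from the internal degree $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
We first check that the elements \eqref{eq:eta} vanish in $H^2(G)$. The relation \eqref{eq:rels} can be written as
\[
[x_{i,r}^{-1},x_{j,s}^{-1}]\,[u_1,v_1]\cdots[u_m,v_m]=1,
\]
so it defines a map from the closed oriented surface of genus $m+1$ to a $K(G,1)$. Let $\sigma_{i,j}^{r,s}\colon H^2(G)\to R$ be evaluation on this surface. By the formula for cup products on a surface \cite[Ex.~3.7]{Ha},
\[
\sigma_{i,j}^{r,s}(ab)=(a\wedge b)(x_{i,r},x_{j,s})+\sum_{k=1}^m(a\wedge b)(u_k,v_k),
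\qquad a,b\in H^1(G).
\]
Recall that $u_k,v_k\in F_{n_j}$. On an admissible monomial $ab$, the sum over $k$ vanishes, because $a$ or $b$ is zero on $F_{n_j}$. Thus $\sigma_{i,j}^{r,s}$ is $1$ on $e_{i,r}e_{j,s}$ and $0$ on the other admissible monomials of degree two. In other words, the $\sigma_{i,j}^{r,s}$ are the coordinate functions for the basis of $H^2(G)$ in Theorem~\ref{thm:basis}. The same formula shows that $\sigma_{i,j}^{r,s}(e_{j',p}e_{j',q})$ equals $c_{i,j}^{r,s,p,q}$ if $j'=j$, and $0$ otherwise. Expanding $e_{j,p}e_{j,q}$ in the basis therefore gives $\eta_j^{p,q}=0$ in $H^2(G)$. So we have a ring homomorphism $\sE/\sJ\to H^*(G)$.

Now give $e_{i,p}$ weight $i$, and add weights in products. Up to sign, a nonzero monomial of $\sE$ either is admissible or contains a factor $e_{j,p}e_{j,q}$ with $p<q$. In the second case, \eqref{eq:eta} expresses it modulo $\sJ$ in terms of monomials of smaller weight. By induction on weight, the admissible monomials span $\sE/\sJ$. They map to a basis of $H^*(G)$, so $\sE/\sJ\to H^*(G)$ is bijective.
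\end{proof}

\begin{remark}
The proof shows that the monomials divisible by no $e_{j,p}e_{j,q}$ form a basis of $\sE/\sJ$. Over a field, the $\eta_j^{p,q}$ are thus a Gr\"obner basis of $\sJ$ for any monomial order in which their initial terms are the $e_{j,p}e_{j,q}$. This recovers \cite[Lemma~3.3]{Co}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Make $\sA_j=H^*(K_j)$ a graded right $\sA$-module by restriction. We show by induction on $j$ that $\Tor^{\sA}_{h,t}(\sA_j,R)=0$ for $h\ne t$. This holds for the free module $\sA_1=\sA$, and the case $\sA_{\ell+1}=R$ is the theorem.

By Theorem~\ref{thm:basis}, Lemma~\ref{lem:wang} applies to $K_j=K_{j+1}\rtimes F_{n_j}$. The formula for $\delta$ shows that \eqref{eq:wang} is a sequence of right $\sA$-modules, with $\delta$ raising degrees by one. Hence
\[
\Tor^{\sA}_{h,t}(\sA_j,R)\longrightarrow\Tor^{\sA}_{h,t}(\sA_{j+1},R)\longrightarrow\Tor^{\sA}_{h-1,t-1}(\sA_{j+1},R)^{n_j}
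\]
is exact. Let $h\ne t$. The left term vanishes by induction on $j$. The right term vanishes if $h=0$, and in general by induction on $h$. So the middle term vanishes too.
\end{proof}

\begin{example}\label{ex:braid2}
In the pure braid group, let $\omega_{r,j}$ be the exponent sum of $A_{r,j}$. For $r<s<j$, the form $\omega_{r,j}\wedge\omega_{s,j}$ takes the values $1$ and $-1$ on the two commutators displayed in Example~\ref{ex:braid1}. The words $[a,[b,c]]$ contribute nothing. So \eqref{eq:eta} becomes Arnold's relation
\[
\omega_{r,j}\omega_{s,j}-\omega_{r,s}\omega_{s,j}+\omega_{r,s}\omega_{r,j}=0.
\]
\end{example}

\section{Topological complexity}\label{sec:tc}

For a connected finite complex $X$, the topological complexity $\tc(X)$ is the least number of open sets covering $X\times X$ over each of which the endpoint map $X^{[0,1]}\to X\times X$ has a section. It depends only on the homotopy type, and $\tc(G)$ means $\tc(K(G,1))$. The following is \cite[Thm.~4.2]{Co}.

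\begin{theorem}\label{thm:tc}
Let $G$ be an almost-direct product of $\ell$ free groups, each of rank at least two. Then $\tc(G\times\Z^m)=2\ell+m+1$ for all $m\ge0$.
\end{theorem}

Take $R=\Q$, and for $a\in H^1(X)$ put $\hat a=1\otimes a-a\otimes1\in H^*(X)\otimes H^*(X)$. Farber \cite{Fa} proved that $\tc(X)>k$ if some product $\hat a_1\cdots\hat a_k$ is nonzero. He also proved that
\[
\tc(X)\le2\dim X+1,\qquad \tc(X\times Y)\le\tc(X)+\tc(Y)-1,\qquad \tc(S^1)=2.
\]
We use the same product as \cite{Co}, but \eqref{eq:wang} lets us show that it is nonzero without expanding it.

\begin{lemma}\label{lem:zcl}
For any almost-direct product of free groups $G$, the element
\[
z(G)=\prod_{j=1}^{\ell}\ \prod_{p=1}^{\min(2,n_j)}\hat e_{j,p}
\]
of $H^*(G)\otimes H^*(G)$ is nonzero.
\end{lemma}

\begin{proof}
Induct on $\ell$, starting from the trivial group. Let $z'$ be the product of the factors with $j\ge2$, so that $(\rho\otimes\rho)z'=z(K_2)\neq0$. Let $\delta_p$ be the $p$-th component of $\delta$, given by $\delta_p(\rho a)=e_{1,p}a$. We tensor graded maps with the usual sign rule.

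If $n_1=1$, then $z(G)=\hat e_{1,1}z'$ and $\rho e_{1,1}=0$. Hence $(\rho\otimes\id)z(G)=(\id\otimes\delta_1)z(K_2)$, which is nonzero because $\delta_1$ is injective. If $n_1\ge2$, then $e_{1,1}e_{1,2}=0$ by \eqref{eq:eta}, so
\[
z(G)=(e_{1,2}\otimes e_{1,1}-e_{1,1}\otimes e_{1,2})\,z'
=(\delta_2\otimes\delta_1-\delta_1\otimes\delta_2)\,z(K_2).
\]
This is nonzero because $\delta\otimes\delta$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
There is a finite $K(G,1)$ of dimension $\ell$ \cite[\S1.3]{CS}, so Farber's upper bounds give $\tc(G\times\Z^m)\le2\ell+m+1$. The group $G\times\Z^m$ is itself an almost-direct product, with $m$ further factors of rank one. By Lemma~\ref{lem:zcl}, $z(G\times\Z^m)$ is a nonzero product of $2\ell+m$ classes $\hat a$, which gives the opposite inequality.
\end{proof}

\end{document}
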